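\documentclass[12pt]{amsart}
\usepackage{a4,url,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\st}{\ \mid\ }
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LG}{\mathbf{LG}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Tr}{\mathrm{Tr}}

\title[Supernilpotent congruences of finite algebras]{Fitting's theorem and a polynomial time test for supernilpotence in finite algebras and semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Fitting's theorem for all finite algebras: the join of two supernilpotent congruences is supernilpotent. For finite algebras of finite type we characterize supernilpotent congruences by the subgroups of the monoid of translations. Although this monoid can be exponentially large, the characterization leads to a polynomial time algorithm for the intersection of all higher commutators $[\alpha,\dots,\alpha]$. In particular supernilpotence, whose decidability was posed as a problem by Mayr and Szendrei, is decidable in polynomial time from the operation tables.

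We also determine the solvable, the nilpotent and the supernilpotent congruences of every finite semigroup. The last two notions differ, even though they agree for the total congruence.
\end{abstract}

\maketitle

\section{Introduction}

Nilpotent normal subgroups have two counterparts in general algebra. Nilpotent congruences are defined by iterating the binary term condition commutator~\cite{FM}, and supernilpotent congruences by the higher commutators of Bulatov~\cite{Bu,AM}. The second notion is the one that retains the Sylow decomposition. In a congruence modular variety, a finite algebra of finite type is supernilpotent iff it is a direct product of nilpotent algebras of prime power order~\cite{Ke99,AM,Mo}. In such varieties higher commutators distribute over joins~\cite{Mo}, so Fitting's theorem carries over from groups. The resulting Fitting series are used to study the complexity of solving equations~\cite{IKK,Ko}.

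Much less is known for arbitrary finite algebras. Kearnes and Szendrei~\cite{KS} proved that their supernilpotent congruences are nilpotent. Mayr and Szendrei asked whether supernilpotence is decidable~\cite[Problem 1.1]{MS}. They showed that it is in varieties omitting type $\mathbf 1$ of tame congruence theory~\cite{HM}, and left the general case open even for the total congruence.

Semigroups are the classical structures outside the reach of these methods. Mayr~\cite{Ma} described the solvable, nilpotent and supernilpotent semigroups with a completely simple ideal, which settles the case of the total congruence on a finite semigroup. For other congruences there are results in special classes, such as those of Kinyon and Stanovsk\'y on inverse semigroups~\cite{KiS}.

Here we treat all congruences of all finite algebras. A main tool is finite semigroup theory, applied to the monoid of translations of the algebra.

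\subsection{Definitions}
Let $P_n$ be the set of subsets of $[n]:=\{1,\dots,n\}$. For $v\in P_n$ put $v_i:=1$ if $i\in v$ and $v_i:=0$ otherwise. Let $\alpha$ be a congruence of an algebra $\A$. Then $M_n(\alpha)$ is the subalgebra of $\A^{P_n}$ generated by the functions that depend on a single $v_i$ and whose two values are $\alpha$-related. The $(n+1)$-ary commutator $[\alpha,\dots,\alpha]$ is the least congruence $\delta$ such that every $h\in M_{n+1}(\alpha)$ satisfies
\begin{equation}\label{eq:tc}
\bigl(h(v)\mathrel\delta h(v\cup\{n+1\})\text{ for all }\emptyset\ne v\in P_n\bigr)\ \Rightarrow\ h(\emptyset)\mathrel\delta h(\{n+1\}).
\end{equation}
These commutators form a descending chain, and $\alpha$ is \emph{supernilpotent} if the chain reaches the equality relation $0$. For finite $\A$ we denote its intersection by $\alpha_\infty$. This is the least $\delta\le\alpha$ such that $\alpha/\delta$ is supernilpotent.

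The binary commutator $[\alpha,\beta]$ is the least $\delta$ such that $t(a,c)\mathrel\delta t(a,d)$ implies $t(b,c)\mathrel\delta t(b,d)$ for all terms $t$ and tuples $a\mathrel\alpha b$, $c\mathrel\beta d$. We call $\alpha$ \emph{solvable}, \emph{left nilpotent}, \emph{right nilpotent} if $0$ is reached from $\alpha$ by iterating $\beta\mapsto[\beta,\beta]$, $\beta\mapsto[\alpha,\beta]$, $\beta\mapsto[\beta,\alpha]$, respectively.

Let $T$ be a finite monoid. We write $t^\omega$ for the idempotent power of $t\in T$, and $H_e$ for the group of units of $eTe$ if $e$ is idempotent. A congruence $\theta$ of $T$ determines the normal subgroups
\[ G_e(\theta):=\{g\in H_e\st g\mathrel\theta e\}. \]
It is an \emph{$\LG$-congruence} if $t\mathrel\theta e=e^2$ implies $ete\in H_e$. Equivalently, every $\theta$-class $K$ that contains an idempotent is a nilpotent extension of a completely simple semigroup, namely of $K^{|K|}$~\cite[Proposition 2.3]{AMSV}. For a prime $p$, a \emph{$p'$-pair} of $\theta$ is a pair $(e,g)$ where $e$ is idempotent and $g\in G_e(\theta)$ has order prime to $p$. Let $\theta^{(p)}$ be the congruence generated by these pairs.

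A \emph{basic translation} of $\A$ arises from a basic operation by fixing all arguments but one. The fixed elements are its \emph{parameters}. Let $\Tr(\A)$ be the monoid generated by the basic translations, acting on the left. Let $X_\alpha$ be the set of pairs of basic translations that come from the same operation, with the same free argument and $\alpha$-related parameters. For finite $\A$ and a prime $p$ we define
\begin{itemize}
\item $\tau_\alpha$, the congruence of $\Tr(\A)$ generated by $X_\alpha$;
\item $\eta_p$, the congruence of $\A$ generated by all $(ea,ga)$, where $a\in A$ and $(e,g)$ is a $p'$-pair of $\tau_\alpha$;
\item $\theta_p:=\tau_\alpha^{(p)}\vee\tau_{\eta_p}$.
\end{itemize}
Note that $\eta_p\le\alpha$ and hence $\theta_p\le\tau_\alpha$.

\subsection{Results}
The first theorem needs no assumption on the type of the algebra or on the variety it generates. It is proved in Section~\ref{sec:joins}.

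\begin{thm}\label{thm:fitting}
Let $\alpha,\beta$ be supernilpotent congruences of a finite algebra $\A$.
\begin{enumerate}
\item Then $\alpha\vee\beta$ is supernilpotent.
\item For every congruence $\delta$, the congruence $(\alpha\vee\delta)/\delta$ of $\A/\delta$ is supernilpotent.
\end{enumerate}
\end{thm}

So every finite algebra has a largest supernilpotent congruence $\Fit(\A)$. Its \emph{upper Fitting series} is given by $\varphi_0:=0$ and $\varphi_{i+1}/\varphi_i:=\Fit(\A/\varphi_i)$. By (2) and induction, every chain $0=\alpha_0\le\alpha_1\le\cdots$ with supernilpotent quotients satisfies $\alpha_i\le\varphi_i$. Hence this series determines the Fitting length, as it does for groups. Finiteness cannot be dropped (Example~\ref{exa:infinite}).

\begin{thm}\label{thm:P}
Given the elements and operation tables of a finite algebra $\A$ of finite type and a congruence $\alpha$, one can compute $\alpha_\infty$, $\Fit(\A)$ and the upper Fitting series in polynomial time. In particular, one can decide in polynomial time whether $\alpha$ is supernilpotent.
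\end{thm}

The type is part of the input. Theorem~\ref{thm:P} is derived in Section~\ref{sec:alg} from the following description, which is proved in Section~\ref{sec:char}.

\begin{thm}\label{thm:char}
For a congruence $\alpha$ of a nontrivial finite algebra $\A$ of finite type the following are equivalent:
\begin{enumerate}
\item $\alpha$ is supernilpotent.
\item $\tau_\alpha$ is an $\LG$-congruence, and $p\nmid|G_e(\theta_p)|$ for all primes $p$ and all idempotents $e\in\Tr(\A)$.
\item $\tau_\alpha$ is an $\LG$-congruence, and $\bigcap_{p\le|A|}G_e(\theta_p)=\{e\}$ for all idempotents $e\in\Tr(\A)$.
\end{enumerate}
\end{thm}

By~\cite[Theorem 1.3]{Ma}, a finite semigroup is solvable (left or right nilpotent) iff it is a nilpotent extension of a completely simple semigroup with solvable (nilpotent) subgroups. In Section~\ref{sec:sg} we extend this to congruences. The notation for monoids applies to a semigroup $S$ through the monoid $S^1$, whose new identity forms a congruence class of its own.

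\begin{thm}\label{thm:sg}
Let $\alpha$ be a congruence of a finite semigroup $S$.
\begin{enumerate}
\item $\alpha$ is solvable iff it is an $\LG$-congruence and all $G_e(\alpha)$ are solvable.
\item $\alpha$ is left nilpotent iff it is right nilpotent iff it is an $\LG$-congruence and all $G_e(\alpha)$ are nilpotent.
\item $\alpha$ is supernilpotent iff it is nilpotent and the following holds: if $e,f\in S$ are idempotent, $g\in G_e(\alpha)$, and $u,w\in S$ satisfy $uew=f$, then every prime divisor of the order of $fugwf\in G_f(\alpha)$ divides the order of $g$.
\end{enumerate}
\end{thm}

Thus $\alpha$ is solvable or nilpotent iff all its classes that are subsemigroups are. Finite nilpotent semigroups are supernilpotent~\cite[Theorem 1.3]{Ma}, but this does not extend to congruences.

\begin{exa}
Define $\phi\colon\Z_2\to\Z_3$ by $\phi(0):=0$, $\phi(1):=1$. Let $K:=\Z_2\times\Z_3\times\Z_2$ with
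\[ (i,a,\lambda)(j,b,\mu):=(i,a+\phi(\lambda+j)+b,\mu). \]
Adjoin a group of units $\{1,g\}$ by $g(i,a,\lambda):=(i+1,a,\lambda)$ and $(i,a,\lambda)g:=(i,a,\lambda+1)$. On this $14$-element monoid, the congruence with classes $\{1,g\}$ and $K$ is nilpotent by Theorem~\ref{thm:sg}. It is not supernilpotent, since $fgf$ has order $3$ for $f:=(0,0,0)$.
\end{exa}

Our proofs use Ramsey theory and do not determine the class of a supernilpotent congruence.

\begin{que}
Can the least arity for which $[\alpha,\dots,\alpha]=\alpha_\infty$ be computed in polynomial time?
\end{que}

\section{Snags and joins}\label{sec:joins}

In this section $\A$ is a finite algebra of arbitrary type. We use the Finite Unions Theorem~\cite[Section 3.4]{GRS}: for all $k,c$ there is $n$ such that for every $c$-coloring of $P_n$ there are disjoint nonempty $B_1,\dots,B_k\subseteq[n]$ whose nonempty unions all have the same color. Ramsey arguments of this kind are familiar from solving equations over nilpotent groups~\cite{GR}.

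Adapting terminology from~\cite{KS}, we call a function on $P_k$, $k\geq1$, a \emph{snag} if it is constant on the nonempty sets and has a different value at $\emptyset$. For congruences $\alpha,\delta$ we say that $\alpha$ is \emph{bounded modulo $\delta$} if there is $k$ such that $h/\delta$ is not a snag for any $h\in M_k(\alpha)$.

\begin{lem}\label{lem:repeat}
Let $\alpha,\delta$ be congruences of $\A$.
\begin{enumerate}
\item If $\alpha$ is bounded modulo $\delta$, then for every $r$ and all sufficiently large $n$ the following holds: for $h_1,\dots,h_r\in M_n(\alpha)$ there is $v\ne\emptyset$ with $h_i(v)\mathrel\delta h_i(\emptyset)$ for all $i\in[r]$.
\item If $\delta\le\alpha$, then $\alpha$ is bounded modulo $\delta$ iff $\alpha/\delta$ is supernilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k$ witness boundedness. Color $v$ by $(h_i(v)/\delta)_{i\in[r]}$ and take $B_1,\dots,B_k$ from the Finite Unions Theorem. The functions $w\mapsto h_i(\bigcup_{j\in w}B_j)$ are in $M_k(\alpha)$. Modulo $\delta$ they are constant on the nonempty sets, hence constant. Take $v:=B_1$.

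(2) A snag violates~\eqref{eq:tc}. Conversely, \eqref{eq:tc} follows for large $n$ by applying (1) to $v\mapsto h(v)$ and $v\mapsto h(v\cup\{n+1\})$.
\end{proof}

\begin{lem}\label{lem:join}
If $\alpha$ and $\beta$ are bounded modulo $\delta$, then so is $\alpha\vee\beta$.
\end{lem}

\begin{proof}
Let $L:=2|A|$ and $\Sigma:=\{0,\dots,L\}$. Any two $(\alpha\vee\beta)$-related elements are the ends of a chain $c_0\mathrel\alpha c_1\mathrel\beta c_2\mathrel\alpha\cdots\mathrel\beta c_L$. Let $\mathcal F_n\le\A^{\Sigma^n}$ be generated by the functions $x\mapsto c_{x_i}$ for $i\in[n]$ and all such chains. Every $h\in M_n(\alpha\vee\beta)$ has the form $h(v)=F(Lv_1,\dots,Lv_n)$ with $F\in\mathcal F_n$.

Suppose the lemma fails. Then there are $a\ne b$ in $A/\delta$ and, for arbitrarily large $n$, some $F\in\mathcal F_n$ such that $F/\delta$ is $a$ at $(0,\dots,0)$ and $b$ on the rest of $\{0,L\}^n$.

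Fix $m$. Color each $s$-element subset of $[n]$, $s\le m$, by the function $[L]^s\to A/\delta$ that is obtained from $F/\delta$ by setting all other coordinates to $0$. For large $n$, Ramsey's Theorem gives $m$ coordinates among which the color of a subset depends only on its size. Setting the remaining coordinates to $0$ yields a member of $\mathcal F_m$ whose value at $x$ modulo $\delta$ depends only on the word of nonzero entries of $x$. Letting $m$ grow, K\"onig's Lemma gives a function $W\colon\Sigma^*\to A/\delta$ on words such that
\begin{itemize}
\item $W$ is invariant under deleting the letter $0$;
\item $W$ is $a$ on the empty word and $b$ on every nonempty power of the letter $L$;
\item for every $m$, the restriction of $W$ to $\Sigma^m$ is $F/\delta$ for some $F\in\mathcal F_m$.
\end{itemize}

We claim that for each letter $j\in\Sigma$ there is $q\ge1$ with
\begin{equation}\label{eq:period}
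W(xj^qy)=W(xy)\quad\text{for all }x,y\in\Sigma^*.
\end{equation}
For $j=L$ this contradicts $a\ne b$. For $j=0$ it holds with $q=1$.

Assume that $q$ works for the letter $j-1$. Let $\gamma:=\alpha$ if $j$ is odd and $\gamma:=\beta$ otherwise. Take $n$ from Lemma~\ref{lem:repeat}(1) for $\gamma$ and $r=2$. Fix $x,y$ and put $f(s):=W(xj^{qs}y)$ for $s\ge0$. For $v\in P_n$ consider the word $xj^{qs}b_1\cdots b_ny$, where $b_i:=j^q$ if $i\in v$ and $b_i:=(j-1)^q$ otherwise. By assumption its value under $W$ is $f(s+|v|)$. Since $c_{j-1}\mathrel\gamma c_j$ in every chain, the function $v\mapsto f(s+|v|)$ is $h/\delta$ for some $h\in M_n(\gamma)$. The choice of $n$, applied to two such functions, gives
\[ f(s+i)=f(s'+i)\text{ for all }i\in[n]\quad\Rightarrow\quad f(s)=f(s'). \]
So there is a map $\sigma$ on the set of tuples $w_s:=(f(s),\dots,f(s+n-1))$ with $\sigma(w_{s+1})=w_s$ for all $s$. This set has at most $N:=|A|^n$ elements and $\sigma$ is onto. Hence $\sigma^{N!}$ is the identity and $f(N!)=f(0)$. As $N$ does not depend on $x,y$, the exponent $q\cdot N!$ works for $j$. This proves~\eqref{eq:period}.
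\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fitting}]
Item (1) follows from Lemmas~\ref{lem:repeat}(2) and~\ref{lem:join} with $\delta=0$. For (2), note that by Lemma~\ref{lem:repeat} every $h\in M_n(\alpha)$ with $n$ large takes the value $h(\emptyset)$ twice. So $\alpha$ is bounded modulo any $\delta$. Trivially $\delta$ is bounded modulo $\delta$, and the same two lemmas apply.
\end{proof}

\begin{exa}\label{exa:infinite}
Let $Y$ be the set of words of length at least $2$ over $\{0,1,2\}$, where for each $n$ the words in $\{0,2\}^n\setminus\{0^n\}$ are identified, together with a new element $\infty$. On $\{0,1,2\}\cup Y$ and for $n\geq2$, let $f_n(x_1,\dots,x_n)$ be the word $x_1\cdots x_n$ if all $x_i\in\{0,1,2\}$, and $\infty$ otherwise. Let $\alpha$ have the classes $\{0,1\},\{2\},Y$ and $\beta$ the classes $\{0\},\{1,2\},Y$. Each $f_n$ is injective or constant on every product of $\alpha$-classes, so $[\alpha,\alpha]=0$ by induction on terms. Likewise $[\beta,\beta]=0$. But $f_n$ restricts to a snag on $\{0,2\}^n$, so $\alpha\vee\beta$ is not supernilpotent.
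\end{exa}

We close with one way to exclude snags and one way to produce them. A function $k\colon P_n\to Y$ is represented by a unique multilinear polynomial in $v_1,\dots,v_n$ with coefficients in the vector space $\F_pY$ with basis $Y$. Its degree is the \emph{$p$-degree} of $k$.

\begin{lem}\label{lem:degree}
Suppose there is $c$ such that, for all $n$, every $h\in M_n(\alpha)$ is determined by at most $c$ functions on $P_n$, each of which has at most $c$ values and has $p$-degree at most $c$ for some prime $p$. Then $\alpha$ is supernilpotent.
\end{lem}

\begin{proof}
For large $n$ there are disjoint nonempty $B_1,\dots,B_{c+1}$ such that each of the given functions $k$ is constant on their nonempty unions. The bound on the degree yields
\[ 0=\sum_{w\subseteq[c+1]}(-1)^{|w|}\,k\Bigl(\bigcup_{j\in w}B_j\Bigr)=k(\emptyset)-k(B_1). \]
Hence $h(\emptyset)=h(B_1)$ and $h$ is not a snag. Now use Lemma~\ref{lem:repeat}(2).
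\end{proof}

A function $\ell\colon P_n\to\Z_m$ is \emph{affine} if $\ell(v)=c_0+\sum_i c_iv_i$ for some $c_i\in\Z_m$. The next lemma is a form of the known fact that conjunctions can be computed by counting with two coprime moduli, cf.~\cite{BST}.

\begin{lem}\label{lem:mix}
Let $G$ be a finite nilpotent group and $\phi\colon\Z_m\to G$ a function with $\phi(0)=1$. Suppose a prime $p\nmid m$ divides the order of $\phi(1)$. Then for every $n$ some product $u\colon P_n\to G$ of functions $\phi\circ\ell$, with $\ell$ affine, takes the value $u(\emptyset)$ only once.
\end{lem}

\begin{proof}
We may assume that the values of $\phi$ generate $G$. There is an epimorphism $\chi\colon G\to(\F_p,+)$, and $\psi:=\chi\circ\phi$ is not constant. Since $p\nmid m$, the span of the translates of $\psi$ over $\overline{\F}_p$ contains a character $j\mapsto\zeta^j$ with $\zeta\ne1$. So the $\overline\F_p$-span of the functions $\psi\circ\ell$ contains all $\zeta^{\ell(v)}$, and therefore $\prod_{i=1}^n(\zeta^{v_i}-\zeta)$. This is a nonzero multiple of the characteristic function of $\emptyset$. That characteristic function has values in $\F_p$, so it lies in the $\F_p$-span of the $\psi\circ\ell$. Hence it equals $\chi\circ u$ for a product $u$ as required.
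\end{proof}

\section{Congruences of finite monoids}\label{sec:monoids}

Throughout this section $T$ is a finite monoid. The first lemma consists of standard arguments.

\begin{lem}\label{lem:LG}
Let $\theta$ be an $\LG$-congruence of $T$, generated by $X\subseteq T^2$.
\begin{enumerate}
\item If $e$ is idempotent, $s\mathrel\theta t$ and $ese\in H_e$, then $ese$ and $ete$ lie in the same coset of $G_e(\theta)$ in $H_e$.
\item $G_e(\theta)$ is generated by the elements $(euswe)^{-1}(eutwe)$ with $(s,t)\in X$, $u,w\in T$ and $euswe\in H_e$.
\item Let $\pi\colon T\to T'$ be an epimorphism and $\theta'$ the congruence generated by $\pi(\theta)$. Then $\theta'$ is an $\LG$-congruence and each $G_{e'}(\theta')$ is the image of some $G_e(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $(ese)^{-1}ete$ of $eTe$ is $\theta$-related to $e$, hence in $G_e(\theta)$.

(2) Connect $e$ to $g\in G_e(\theta)$ by a chain with steps $\{usw,utw\}$, where $(s,t)\in X$, and multiply the chain by $e$ on both sides. By (1) the result stays in $H_e$.

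(3) Choose an idempotent $e$ in the minimal ideal of $\pi^{-1}(e')$. Then $e\pi^{-1}(e')e$ is a group. So if $s\in eTe$ and $\pi(s)\in H_{e'}$, then $s^\omega=e$, that is, $s\in H_e$. Let $t'\mathrel{\theta'}e'$. Connect $e'$ to $e't'e'$ by steps $(\pi(s),\pi(t))$ with $\theta$-related $s,t\in eTe$. By (1) and induction this chain stays in $\pi(G_e(\theta))$.
\end{proof}

For a prime $p$ let $I(\theta)$ be the ideal of the monoid algebra $\F_pT$ spanned by all $s-t$ with $s\mathrel\theta t$. If $X$ generates $\theta$, then the differences of the pairs in $X$ generate this ideal. Almeida, Margolis, Steinberg and Volkov proved that $I(\theta)$ is nilpotent iff $\theta$ is an $\LG$-congruence and all $G_e(\theta)$ are $p$-groups~\cite[Theorem 3.5]{AMSV}.

\begin{lem}\label{lem:ideal}
If $\tau$ is an $\LG$-congruence, then $I(\tau)^d=I(\tau^{(p)})$ for all large $d$.
\end{lem}

\begin{proof}
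By Lemma~\ref{lem:LG}(3), $\tau/\tau^{(p)}$ is an $\LG$-congruence whose groups are $p$-groups. The quoted theorem gives $\subseteq$. Conversely, for a $p'$-pair $(e,g)$ the commutative algebra $\F_p\langle g\rangle$ is semisimple. So $e-g$ is a multiple of $(e-g)^d\in I(\tau)^d$.
\end{proof}

Next we use Simon's Factorization Forest Theorem~\cite{Si}. It states that every nonempty sequence in a finite semigroup $Q$ can be split recursively into consecutive intervals, down to single entries, such that the depth of the recursion is bounded in terms of $|Q|$, and whenever an interval is split into more than two parts, the products of all parts equal the same idempotent.

\begin{lem}\label{lem:word}
Let $\rho\le\tau$ be $\LG$-congruences of $T$ with all $G_e(\rho)$ trivial. There is $c$ with the following property. For every sequence $K_1,\dots,K_l$ of $\tau$-classes there are a set $J\subseteq[l]$ with $|J|\le c$ and at most $c$ intervals in $[l]$ such that, for $t_i\in K_i$, the product $t_1\cdots t_l$ is determined by $(t_j)_{j\in J}$ and the $\rho$-classes of the products over these intervals.
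\end{lem}

\begin{proof}
Let $m:=|T|$ and let $K$ be an idempotent $\tau$-class. Suppose $x,z\in K^m$ and $y,y'\in K$ with $y\mathrel\rho y'$. Then $xyz$ and $xy'z$ lie in the same maximal subgroup of the completely simple ideal $K^m$ of $K$. They are $\rho$-related, hence equal.

Apply Simon's theorem to $K_1,\dots,K_l$ in $T/\tau$. If an interval is split into more than $2m$ parts, then by the above its product in $T$ is determined by the products of the first $m$ parts, those of the last $m$ parts, and the $\rho$-class of the product over the interval between them. The claim follows by induction on the depth.
\end{proof}

Now let $T$ be a monoid of transformations of a finite set $A$, acting componentwise on tuples. For $z\in A^2$ put
\[ T_z:=\{t\in T\st tz=z\},\qquad C_z:=\{y\in Tz\st z\in Ty\}. \]
No element of $T$ maps a pair in $Tz\setminus C_z$ into $C_z$. An idempotent $f\in T_z$ is \emph{$z$-minimal} if every element of $T_z$ is injective on $fA$. The sets $fA$ play the role of the minimal sets of~\cite{HM}.

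\begin{lem}\label{lem:minimal}
Let $z\in A^2$.
\begin{enumerate}
\item For every idempotent $e\in T_z$ there is a $z$-minimal idempotent in $eTe$. It can be found in polynomial time from $e$ and generators of $T$.
\item If $f$ is $z$-minimal and $t\in fTf$, then $t\in H_f$ iff $tz\in C_z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with $t:=e$. While some $s\in T_z$ identifies two elements of $tA$, replace $t$ by $st$. There are fewer than $|A|$ rounds, and $s$ is found by searching for a path in the graph of the generators on $A^4$. At the end $(et)^{|A|!}$ is as required. It is computed by repeated squaring.

(2) If $t\in H_f$, then $t^{-1}tz=z$. If $stz=z$ for some $s$, then $t$ is injective on $fA$. So $t$ permutes $fA$ and $t^\omega=f$.
\end{proof}

\section{Algebras of finite type}\label{sec:char}

We prove Theorem~\ref{thm:char}. Let $T:=\Tr(\A)$ and $\tau:=\tau_\alpha$. Since $H_e$ acts faithfully on $eA$, the prime divisors of its order are at most $|A|$. This gives (2)$\Rightarrow$(3).

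\begin{proof}[Proof of Theorem~\ref{thm:char}, (1)$\Rightarrow$(2)]
Let $\mathcal T_n\le T^{P_n}$ be the monoid generated by the basic translations whose parameters are functions in $M_n(\alpha)$. For $u\in\mathcal T_n$ and $a\in A$, the function $v\mapsto u(v)a$ is in $M_n(\alpha)$. By Lemma~\ref{lem:repeat} with $r=|A|$ we can fix $n$ such that
\begin{equation}\label{eq:rep}
\text{every $u\in\mathcal T_n$ takes the value $u(\emptyset)$ at least twice.}
\end{equation}
Let $R\le T^2$ be the submonoid generated by $X_\alpha$. It is reflexive and symmetric, with transitive closure $\tau$. For $(s,t)\in R$, the function $(s,t)_i$ with value $s$ if $i\notin v$ and $t$ if $i\in v$ belongs to $\mathcal T_n$. The first two claims follow the proof of~\cite[Lemma 2.2]{KS}.

{\bf Claim: $\tau$ is an $\LG$-congruence.}
Let $(s,t)\in R$ with $s\in H_e$ and $t\in eTe$. Then $(e,t^\omega)\in R$, and $\prod_i(e,t^\omega)_i$ is $e$ at $\emptyset$ and $t^\omega$ elsewhere. So $t\in H_e$ by~\eqref{eq:rep}. Hence an $R$-chain starting at $e$, multiplied by $e$ on both sides, stays in $H_e$.

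{\bf Claim: $G_e(\tau)$ is nilpotent.}
The reflexive subgroup $R\cap H_e^2$ of $H_e^2$ is transitive. So the previous paragraph also shows that $(e,g)\in R$ for all $g\in G_e(\tau)$. For $g_1,\dots,g_n\in G_e(\tau)$, the iterated group commutator of $(g_1,e)_1,\dots,(g_n,e)_n$ is $e$ at every nonempty $v$. By~\eqref{eq:rep} the commutator of $g_1,\dots,g_n$ is $e$.

{\bf Claim: $p\nmid|G_f(\theta_p)|$ for all idempotents $f$.}
Let $(e,g)$ be a $p'$-pair and $m$ the order of $g$. Consider the following functions $\phi\colon\Z_m\to T$, where $g^0=e$:
\begin{itemize}
\item $\phi(j)=g^j$;
\item $\phi(j)$ is a basic translation in which one parameter is $tg^ja$, for fixed $t\in T$ and $a\in A$, and all other parameters are fixed.
\end{itemize}
Since $(e,g)\in R$, the function $v\mapsto g^{\ell(v)}$ is in $\mathcal T_n$ for each affine $\ell$. So $\phi\circ\ell\in\mathcal T_n$ in both cases. Also all values of $\phi$ are $\tau$-related.

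As an equivalence relation, $\eta_p$ is generated by the pairs $(tea,tga)$. Hence $\theta_p$ is generated by the pairs $(\phi(0),\phi(1))$, taken over all $p'$-pairs and all $\phi$ as above. By Lemma~\ref{lem:LG}(2), $G_f(\theta_p)$ is generated by elements $\psi(1)$, where
\[ \psi(j):=(fu\phi(0)wf)^{-1}\,fu\phi(j)wf\in G_f(\tau). \]
We have $\psi(0)=f$ and $\psi\circ\ell\in\mathcal T_n$ for all affine $\ell$. By Lemma~\ref{lem:mix} and~\eqref{eq:rep}, the order of $\psi(1)$ is prime to $p$. Since $G_f(\theta_p)$ is nilpotent, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}, (3)$\Rightarrow$(1)]
Here $p$ ranges over the primes up to $|A|$, and \emph{bounded} means bounded in terms of $\A$. Put
\[ \nu:=\bigwedge_p\eta_p,\qquad\rho:=\bigwedge_p\theta_p. \]
Then $\tau_\nu\le\rho\le\tau$ and all $G_e(\rho)$ are trivial. Take $c$ from Lemma~\ref{lem:word}, take $d$ such that Lemma~\ref{lem:ideal} holds for all $p$, and let $r\ge2$ bound the arities of the basic operations. We verify the assumption of Lemma~\ref{lem:degree}.

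Let $h\in M_n(\alpha)$. Fix a term tree that computes $h$, with generators of $M_n(\alpha)$ at the leaves and basic operations at the inner nodes. Let $h_w$ be the function computed at the node $w$. A \emph{labeling} assigns to each leaf $w$, independently, an element of the $\alpha$-class that contains the values of $h_w$. Each $v\in P_n$ gives a labeling. Let $V_w$ be the set of values at a node $w$ under all labelings. It is contained in one $\alpha$-class.

A downward path $w_0,\dots,w_l$ and a labeling determine basic translations $t_1,\dots,t_l$. The parameters of $t_i$ are the values at the siblings of $w_i$, and $t_1\cdots t_l$ maps the value at $w_l$ to the value at $w_0$. The $\tau$-class of $t_i$ does not depend on the labeling. For the labeling given by $v$ we write $t_i(v)$.

By a \emph{probe} we mean a generator of $M_n(\alpha)$, a function $v\mapsto h_w(v)/\eta_p$, or a function $v\mapsto t_1(v)\cdots t_l(v)/\theta_p$ for a downward path.

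{\bf Claim: probes have bounded $p$-degree for the respective $p$.}
Generators have degree at most $1$. Extend the operations of $\A$ multilinearly to $\F_pA$, and let $D$ be spanned by all $a-b$ with $a\mathrel\alpha b$. An operation with an argument in $D$ has its value in $D$. A translation with parameters in $\F_pA$ acts as an element of $\F_pT$, and as an element of $I(\tau)$ if some parameter is in $D$.

Write each leaf function as $a+v_i(b-a)$ and expand $h_w(v)$. We get one summand for each set $Z$ of leaves below $w$. It is a monomial of degree at most $|Z|$ times the value $c_Z$ of the tree with $b-a$ at the leaves in $Z$ and $a$ at the other leaves. If $|Z|>r^d$, then the union of the paths from $w$ to $Z$ contains a path with at least $d$ branchings. The translation at each branching has a parameter in $D$. Thus
\[ c_Z\in I(\tau)^d\,\F_pA=I(\tau^{(p)})\,\F_pA, \]
and $c_Z$ vanishes in $\F_p(A/\eta_p)$. So $h_w/\eta_p$ has $p$-degree at most $r^d$.

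The class $t_i(v)/\theta_p$ depends only on the $\eta_p$-classes of the parameters. So it has $p$-degree at most $r^{d+1}$. Expand
\begin{equation}\label{eq:expand}
\prod_{i=1}^l\bigl(t_i(\emptyset)+(t_i(v)-t_i(\emptyset))\bigr)
\end{equation}
in $\F_p(T/\theta_p)$. The summands with at least $d$ differences vanish because $I(\tau)^d\subseteq I(\theta_p)$. Hence this product has $p$-degree at most $dr^{d+1}$, and the claim is proved.

Call a node $w$ \emph{essential} if it is the root, or if there are two labelings that differ only in the subtree at $w$, give $\nu$-related values at $w$, and give different values at the root. The parent of an essential node is essential. So these nodes form a tree $E$.

{\bf Claim: $E$ has at most $r^c$ end nodes.}
Take a path $w_0,\dots,w_l$ from the root to a leaf of the term tree, and the set $J$ that Lemma~\ref{lem:word} provides for it. Suppose $w_i$ has an essential sibling. The two labelings that witness this agree at $w_l$ and give the same $t_j$ for all $j\ne i$. Their translations $t_i$ are $\rho$-related, since $\tau_\nu\le\rho$. So their products over every interval are $\rho$-related. Their total products differ, which forces $i\in J$. Thus every path in $E$ passes at most $c$ branchings, and the claim follows.

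{\bf Claim: $h$ is determined by a bounded number of probes.}
For each node $w\notin E$ whose parent is in $E$, choose representatives of the $\nu$-classes in $V_w$. Let $h'_w(v)$ be the representative of $h_w(v)$. It is determined by the probes $h_w/\eta_p$. Replace $h_w(v)$ by $h'_w(v)$, one node at a time. Each replacement is realized by changing the labeling in the subtree at $w$. Since $w$ is not essential, the value at the root remains $h(v)$.

Consider a downward path $w_0,\dots,w_l$ in $E$ such that none of $w_1,\dots,w_l$ has an essential sibling. Let $t'_i(v)$ be its translations after the replacements. Each $t'_i$ is determined by boundedly many probes. Moreover $t'_i(v)\mathrel\rho t_i(v)$, so the $\rho$-class of the product of the $t'_i(v)$ over an interval is determined by one probe for each $p$. By Lemma~\ref{lem:word}, boundedly many probes determine $t'_1(v)\cdots t'_l(v)$.

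By the previous claim, $E$ consists of boundedly many such paths, branching nodes and end nodes. Each child outside $E$ of a branching node or end node contributes one function $h'_w$. Each leaf of the term tree in $E$ contributes one generator. This proves the claim, and Lemma~\ref{lem:degree} completes the proof.
\end{proof}

\section{The algorithm}\label{sec:alg}

Theorem~\ref{thm:char} quantifies over a monoid that may have $|A|^{|A|}$ elements. We show that one idempotent for each pair in $A^2$ suffices, and that the orbits of the relevant groups can be found by linear algebra.

\begin{lem}\label{lem:alg}
There is a polynomial time algorithm that, given $\A$ and $\alpha$, either confirms that $\alpha$ is supernilpotent or finds $(a,b)\in\alpha_\infty$ with $a\ne b$.
\end{lem}

\begin{proof}
We may assume $|A|\geq2$. Let $T:=\Tr(\A)$ and $\tau:=\tau_\alpha$. The basic translations, and the set $X_\beta$ for any given congruence $\beta$, can be listed in polynomial time. For each $z\in A^2$ compute $C_z$ and, by Lemma~\ref{lem:minimal}, a $z$-minimal idempotent $f_z$.

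For the analysis, bars denote passage to $\bar\A:=\A/\alpha_\infty$, where $\bar\alpha$ is supernilpotent. The natural epimorphism $T\to\Tr(\bar\A)$ maps $\tau$ into $\tau_{\bar\alpha}$ and $p'$-pairs to $p'$-pairs. Hence it maps $\theta_p$ into the corresponding congruence for $\bar\alpha$. By Theorem~\ref{thm:char}(2), or trivially if $|\bar A|=1$,
\begin{equation}\label{eq:bar}
\text{$\tau_{\bar\alpha}$ is an $\LG$-congruence and $p\nmid|\overline{G_f(\theta_p)}|$ for all $p$ and $f$.}
\end{equation}

{\bf First test.}
Search for $z\in A^2$, $y\in C_z$, $(s,s')\in X_\alpha$ and $u\in T$ with $usy=z$ and $us'y\notin C_z$. This amounts to polynomially many path searches on $A^4$.

Suppose they are found. Let $f:=f_z$ and find $w\in T$ with $wz=y$. By Lemma~\ref{lem:minimal}(2), $fuswf\in H_f$ and $fus'wf\notin H_f$. So $f':=(fus'wf)^\omega$ is an idempotent in $fTf$ with $f'\ne f$ and $f'\mathrel\tau f$. By~\eqref{eq:bar}, $\bar f'=\bar f$. We return a pair $(fa,f'a)$ with distinct entries.

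Suppose none are found. Then for all $z$,
\begin{equation}\label{eq:domain}
y\in C_z,\ t\mathrel\tau t',\ ty\in C_z\quad\Rightarrow\quad t'y\in C_z.
\end{equation}
Indeed, it suffices to consider $t=usw$ and $t'=us'w$ with $(s,s')\in X_\alpha$. If $ty\in C_z$ and $t'y\notin C_z$, choose $u'$ with $u'ty=z$. Then the test succeeds with $wy$ and $u'u$, a contradiction.

It follows that $\tau$ is an $\LG$-congruence. For if $t\mathrel\tau e=e^2$ and $ete\notin H_e$, then $ete$ identifies the distinct entries of some $z\in(eA)^2$. As $ez=z$, this contradicts~\eqref{eq:domain}.

{\bf Linear algebra.}
Let $p\le|A|$ be prime and let $V$ be an $\F_pT$-module of dimension at most $|A|^2$, given by the matrices of the basic translations. For a submodule $V'$, the submodule $I(\tau_\beta)V'$ is generated by the spaces $(s-s')V'$ with $(s,s')\in X_\beta$. So it can be computed by Gaussian elimination. The chain $I(\tau)^jV$ becomes stationary after at most $\dim V$ steps. By Lemma~\ref{lem:ideal} its last term is $I(\tau^{(p)})V$.

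For $V=\F_pA$ this term is spanned by the vectors $tea-tga$ with $t\in T$, $a\in A$ and $(e,g)$ a $p'$-pair. Hence it contains $a-b$ iff $a\mathrel{\eta_p}b$. This computes $\eta_p$.

Next let $V:=\F_pC_z$, where $t$ sends $y\in C_z$ to $ty$ if $ty\in C_z$ and to $0$ otherwise. We compute
\[ I(\theta_p)V=I(\tau^{(p)})V+I(\tau_{\eta_p})V \]
and write $y\sim_py'$ if $y-y'\in I(\theta_p)V$. By~\eqref{eq:domain}, $\sim_p$ is the equivalence relation on $C_z$ generated by the pairs $(tz,t'z)\in C_z^2$ with $t\mathrel{\theta_p}t'$.

{\bf Second test.}
Search for $z\in A^2$ and $z'\in C_z$ such that $f_zz'=z'\ne z$ and $z'\sim_pz$ for all primes $p\le|A|$.

Suppose they are found. Let $f:=f_z$ and $N_p:=G_f(\theta_p)$. If $t\mathrel{\theta_p}t'$ and $ftz\in N_pz$, then $ftf\in H_f$ by Lemma~\ref{lem:minimal}(2), and so $ft'z\in N_pz$ by Lemma~\ref{lem:LG}(1). Following a chain from $z$ to $z'$ we obtain $z'=fz'\in N_pz$. Hence
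\[ \bar z'\in B:=\bigcap_{p\le|A|}\bar N_p\bar z. \]
The orbits $\bar N_p\bar z$ of the normal subgroups $\bar N_p$ are blocks for the transitive action of $\bar H_f$ on $\bar H_f\bar z$. So $B$ is a block, and $|B|$ divides each $|\bar N_p\bar z|$. By~\eqref{eq:bar}, no prime up to $|A|$ divides $|B|$. Since $|B|$ divides $|H_f|$, we get $B=\{\bar z\}$. Thus $(z_i,z'_i)\in\alpha_\infty$ for $i=1,2$, and we return one of these pairs with distinct entries.

Suppose none are found. We verify Theorem~\ref{thm:char}(3). Assume $e\ne g\in\bigcap_{p\le|A|}G_e(\theta_p)$. Pick $x\in eA$ with $gx\ne x$, and put $z:=(x,gx)$ and $f:=f_z$. Let $e'\in eTe$ be $z$-minimal and $g':=e'ge'$. Then $g'x=gx$, so $z$ and $g'z$ are distinct elements of $(e'A)^2$. Since $f\in T_z$ is injective on $e'A$, we have $z':=fg'z\ne z$. Moreover $fg'\mathrel{\theta_p}fe'$ and $fe'z=z$. By~\eqref{eq:domain}, $z'\in C_z$ and $z'\sim_pz$ for all $p\le|A|$. So the test would have succeeded. This contradiction shows that $\alpha$ is supernilpotent.
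\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
If Lemma~\ref{lem:alg} returns a pair, factor out the congruence $\gamma$ that it generates and repeat. Since $(\alpha/\gamma)_\infty=\alpha_\infty/\gamma$, we obtain $\alpha_\infty$ after at most $|A|$ rounds. By Theorem~\ref{thm:fitting}, $\Fit(\A)$ is the join of the supernilpotent principal congruences, so it is found by at most $|A|^2$ tests. The upper Fitting series has at most $|A|$ distinct terms.
\end{proof}

\section{Semigroups}\label{sec:sg}

The next lemma is modeled on the regularity arguments in~\cite{Ke93} and~\cite[Lemma 2.6, Theorem 2.7]{KS}. The hypotheses there concern all unary polynomials, while we have information only on translations. So we give a proof.

\begin{lem}\label{lem:central}
Let $\A$ be a finite algebra. Suppose $\tau_\alpha$ is an $\LG$-congruence and all $G_e(\tau_\alpha)$ are nilpotent. Then $[\mu,\alpha]=0$ for every minimal nonzero congruence $\mu$.
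\end{lem}

\begin{proof}
Let $T:=\Tr(\A)$. In the term condition we may change the $\mu$-related arguments one occurrence at a time. So if $[\mu,\alpha]\ne0$, then there are $t\mathrel{\tau_\alpha}t'$ that agree at some but not all points of a $\mu$-class.

Choose $z=(x,y)\in\mu$ with $x\ne y$ such that all pairs in $Tz$ with distinct entries are in $C_z$. Then $C_z$ generates $\mu$ as an equivalence relation. After composing $t,t'$ with a translation and possibly swapping $x,y$, we may therefore assume $tx=t'x$ and $ty\ne t'y$.

Let $f$ be $z$-minimal, $U:=fA$ and $G:=G_f(\tau_\alpha)$. The pair $(ty,t'y)$ generates $\mu$, and $fx\ne fy$. So $fsty\ne fst'y$ for some $s\in T$. Thus $fstf$ and $fst'f$ agree at $x$ but not at $y$. One of them separates $x$ and $y$, and is in $H_f$ by Lemma~\ref{lem:minimal}(2). By Lemma~\ref{lem:LG}(1), some $g\in G$ fixes $x$ and moves $y$.

We claim that every $H_f$-invariant equivalence relation $\varepsilon$ on $U$ with $0\ne\varepsilon\subseteq\mu$ contains $z$. By Lemma~\ref{lem:minimal}(2), $\mu|_U$ is generated as an equivalence relation by $H_fz$, and each element of $fTf\setminus H_f$ collapses all pairs in $H_fz$, hence all of $\mu|_U$. Take $(a,b)\in\varepsilon$ with $a\ne b$. Then $x$ and $y$ are connected by pairs $(ua,ub)$ with $u\in fTf$. All of these are in $\varepsilon$, which proves the claim.

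First let $\varepsilon$ consist of the $\mu$-related pairs in a common $G$-orbit. It contains $(y,gy)$, so $y\in Gx$ by the claim. Hence the stabilizer $G_x$ is a proper subgroup of the stabilizer $N$ in $G$ of the set $U\cap x/\mu$. Since $N$ is nilpotent, some $g'\in N\setminus G_x$ normalizes $G_x$.

Now let $\varepsilon$ consist of the $\mu$-related pairs with equal stabilizers in $G$. It contains $(x,g'x)$, so $G_x=G_y$ by the claim. This contradicts the existence of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
If $\alpha$ is solvable, left nilpotent or right nilpotent, then every idempotent $\alpha$-class is a semigroup with the same property. So the conditions in (1) and (2) are necessary by~\cite[Theorem 1.3]{Ma}. By Lemma~\ref{lem:LG}(3), these conditions pass from $\alpha$ to $\alpha/\delta$ for all $\delta\le\alpha$.

(2) Let $\alpha$ be an $\LG$-congruence with nilpotent groups. So is $\alpha\times\alpha$ on $S^1\times(S^1)^{\mathrm{op}}$. This monoid maps onto $\Tr(S)$ by sending $(u,w)$ to $x\mapsto uxw$, and the image of $\alpha\times\alpha$ generates $\tau_\alpha$. By Lemma~\ref{lem:LG}(3), the assumptions of Lemma~\ref{lem:central} hold. Applying this in $S/\delta$ gives $[\beta,\alpha]\le\delta$ whenever $\beta\le\alpha$ covers $\delta$. Hence $\alpha$ is right nilpotent. By a theorem of Kearnes~\cite{Ke93}, every right nilpotent congruence of a finite algebra is left nilpotent.

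(1) Let $\alpha$ be an $\LG$-congruence with solvable groups. By passing to quotients, it suffices to show $[\mu,\mu]=0$ for minimal nonzero $\mu\le\alpha$. Let $G:=G_e(\mu)$. Its derived subgroup $G'$ is normal in $H_e$. Define $s\equiv t$ if, for all $u,w\in S^1$, the elements $euswe$ and $eutwe$ are either both outside $H_e$ or in the same coset of $G'$ in $H_e$. This is a congruence. Its classes on $H_e$ are the cosets of $G'$, because a product in the finite monoid $eSe$ is a unit iff all its factors are.

If $G'$ were nontrivial, then $\mu$ would be contained in $\equiv$ by minimality. This would give $G=G'$, contradicting solvability. So all $G_e(\mu)$ are abelian and $\mu$ is nilpotent by (2). Therefore $[\mu,\mu]<\mu$, as required.

(3) Let $\alpha$ be supernilpotent. It is nilpotent by~\cite[Theorem 2.7]{KS}. Let $e,f,g,u,w$ be as in the statement, let $m$ be the order of $g$, and define $\phi\colon\Z_m\to G_f(\alpha)$ by $\phi(j):=fug^jwf$. Then $\phi(0)=f$ and $\phi\circ\ell\in M_n(\alpha)$ for all affine $\ell$. By Lemmas~\ref{lem:repeat} and~\ref{lem:mix}, each prime divisor of the order of $\phi(1)$ divides $m$.

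Conversely, assume $\alpha$ is nilpotent and satisfies the condition on orders. By Lemma~\ref{lem:LG}(2), $G_f(\alpha^{(p)})$ is generated by elements $(fuewf)^{-1}fugwf$ for $p'$-pairs $(e,g)$ in $S$. Such an element equals $fu'gw'f$ for $u':=(fuewf)^{-1}fue$ and $w':=ewf$, and $u'ew'=f$. So its order is prime to $p$. By nilpotence $p\nmid|G_f(\alpha^{(p)})|$. Hence all groups of $\rho:=\bigwedge_{p\le|S^1|}\alpha^{(p)}$ are trivial.

Every $h\in M_n(\alpha)$ is a product of generators. By Lemma~\ref{lem:word}, it is determined by boundedly many of these generators and boundedly many subproducts modulo the $\alpha^{(p)}$. The latter have bounded $p$-degree by Lemma~\ref{lem:ideal} and the expansion~\eqref{eq:expand}. So $\alpha$ is supernilpotent by Lemma~\ref{lem:degree}.
\end{proof}

\end{document}
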